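\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{\textbf{Absolute quantum energy inequalities for the full stress tensor of the Dirac field in curved spacetime}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum energy inequalities known for the Dirac field in four-dimensional curved spacetime concern the energy density along a worldline. We treat an arbitrary contraction $t^{ab}T_{ab}$ of the stress tensor, averaged over a timelike submanifold of any dimension. Under an algebraic condition on $t$ we prove a lower bound which holds in all Hadamard states and is built from the local geometry. It contains Smith's absolute inequality and gives dominant and strong energy inequalities. The condition is necessary, up to its boundary. In particular, along a worldline only combinations of the energy density and the trace can be bounded. On the boundary the inequality can fail: the null energy of a twist-free null congruence with shear, or with expansion if the field is massive, is unbounded below even after smearing in all four directions.
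\end{abstract}

\section{Introduction}

Quantum fields do not obey the pointwise energy conditions of classical relativity \cite{EGJ}. Following Ford \cite{Ford}, one looks instead for lower bounds on averages of the stress tensor; see \cite{KS} for a review. Let $\Sigma$ be a timelike submanifold of dimension $n\in\{1,2,3,4\}$ in a four-dimensional globally hyperbolic spacetime, and let $t^{ab}$ be a smooth symmetric tensor field along $\Sigma$. By a \emph{quantum energy inequality} (QEI) we mean a statement
\begin{equation}\label{qei}
\int_\Sigma \dvol\; f^2\,t^{ab}\langle T^\ren_{ab}\rangle_\omega\ \geq\ -\B\ >\ -\infty
\end{equation}
for all Hadamard states $\omega$, where $f\in C_0^\infty(\Sigma)$ is real and $\B$ does not depend on $\omega$. It is \emph{absolute} if $\B$ is constructed from the local geometry without a reference state.

For the minimally coupled scalar field, QEIs hold for contractions which are classically sums of squares \cite{F00}. These include the null energy along a timelike worldline \cite{FR}. Fewster and Smith \cite{FS} obtained absolute bounds on general timelike submanifolds.

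Much less is known for the Dirac field, whose classical stress tensor has no such positivity. Fewster and Verch \cite{FV} proved that the energy density is bounded below along a timelike worldline. Explicit bounds followed, in Minkowski spacetime \cite{FM} and in curved spacetime \cite{DF}, and Smith \cite{Smith} gave the absolute version. All of these have $n=1$ and $t=v\otimes v$, where $v$ is the velocity of the worldline. The only result for another component in four dimensions that we know of is the bound stated by Fragoso and Guo \cite{FG} for a constant null vector tangent to a two-plane in Minkowski spacetime. That tensor is a boundary case in the sense below, and our results neither use nor imply their bound.

In \S\ref{stress} we define a convex cone of \emph{dominant} tensors. For $n=4$ it consists of those $t$ with $t(k,k)>0$ for all null $k$. For $n\leq2$ it consists of the tensors $s+hg$, where $s$ is tangent to $\Sigma$ and is positive on pairs of future causal tangent vectors. For $n=3$ a flux through $\Sigma$ is allowed as well. Our results are the following.
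\begin{enumerate}
\item If $t$ is dominant, an absolute QEI holds (theorem \ref{main}). The case $n=1$, $t=v\otimes v$ is the main theorem of \cite{Smith}. When there is a flux term we impose a mild condition on $f$.
\item If $t$ lies outside the closure of the cone at one point, then (\ref{qei}) fails for every nonzero $f$ supported near that point (theorem \ref{converse}). Thus the worldline null energy inequality of \cite{FR} has no Dirac analogue.
\item The cone cannot be replaced by its closure. If $k$ is a null gradient with nonzero shear, or with nonzero expansion when the mass is positive, then (\ref{qei}) fails for $t=k\otimes k$ even when $n=4$ (theorem \ref{null}).
\end{enumerate}

Two ideas are taken from earlier work. From \cite{FV,FM,DF} we take the splitting of the average into two parts, one of which is reordered using the anticommutation relations. From \cite{FS,Smith} we take the use of the Hadamard series in place of a reference state. In those Dirac bounds the splitting is the Fourier decomposition of $i\,\rmd/\rmd\tau$. Here it is the spectral decomposition of a first order system on $\Sigma$, which need not be elliptic, and the main new estimate shows that this decomposition still separates positive from negative frequencies. The negative results use superpositions of positive frequency waves, which are a known source of negative energy for the Dirac field \cite{Vollick}.

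Section \ref{field} reviews the Dirac field and rewrites $t^{ab}T_{ab}$ using only derivatives along $\Sigma$. Section \ref{micro} contains the spectral estimate and section \ref{split} a point-splitting lemma. The QEI is proved in section \ref{bound} and the negative results in section \ref{fail}.

\section{The Dirac field in curved spacetime}\label{field}

\subsection{Spinors and the Dirac equation}

The spacetime $(M,g)$ has signature $(+---)$ and a fixed orientation, time orientation and spin structure. We identify vectors with covectors, write $v\cdot v'=g(v,v')$, and regard symmetric tensors also as linear maps. Causal vectors are nonzero. Our Fourier transform is $\hat f(\xi)=\int f(x)e^{i\xi\cdot x}\rmd x$, and wave-front sets refer to this convention. Thus $\e_\xi(x)=e^{-i\xi\cdot x}$ has frequency $\xi$, and $i\partial_j$ has symbol $\xi_j$.

Clifford multiplication by $v$ is written $\slashed v$ or $\gamma(v)$. In a spin frame the Dirac adjoint is $u^+=u^\dagger\gamma_0$, and $(\slashed vu)^+=u^+\slashed v$. We need two algebraic facts.
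\begin{itemize}
\item[(S1)] The form $u\mapsto u^+\slashed vu$ is positive definite exactly when $v$ is future timelike. It is nonnegative exactly when $v$ is future causal or zero.
\item[(S2)] If $p$ is future null then $\ker\slashed p=\operatorname{ran}\slashed p$. For each nonzero $\alpha\in\ker\slashed p$ there is $c>0$ such that $\alpha^+\slashed v\alpha=c\,p\cdot v$ for all $v$.
\end{itemize}
The first holds because $\gamma_0\slashed v$ has eigenvalues $v^0\pm|\mathbf v|$. The second follows from $\slashed p\slashed v+\slashed v\slashed p=2p\cdot v$ and (S1).

The Dirac operator of mass $\mu\geq0$ is $\D=-i\slashed\nabla+\mu$. A solution of $\D u=0$ has classical stress tensor
\[
T_{ab}[u]=\re\big(iu^+\gamma_{(a}\nabla_{b)}u\big).
\]
Let $\mathcal S$ be the space of smooth solutions with compactly supported Cauchy data. It has the inner product $\langle u,u'\rangle=\int u^+\gamma(N)u'$, integrated over a spacelike Cauchy surface with future unit normal $N$. Denote its completion by $\mathcal H$. A constant multiple $G$ of the advanced-minus-retarded fundamental solution maps test spinors onto $\mathcal S$ and satisfies $\langle G\phi,u\rangle=\int_M\phi^+u$ \cite{Dimock}. If a smooth function $\vartheta$ rises from $0$ to $1$ between two Cauchy surfaces, current conservation gives
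\begin{equation}\label{source}
u=G\big(\gamma(\nabla\vartheta)u\big),\qquad u\in\mathcal S .
\end{equation}

\subsection{The quantum field and Hadamard states}

A state $\omega$ has two-point functions
\[
W^+_\omega(x,y)=\omega\big(\psi(x)\psi^+(y)\big),\qquad
W^-_\omega(x,y)=\omega\big(\psi^+(y)\psi(x)\big),
\]
both regarded as maps from spinors at $y$ to spinors at $x$. They are of positive type, solve the Dirac equation, and obey $W^+_\omega+W^-_\omega=G$. Every operator $0\leq Q\leq1$ on $\mathcal H$ defines a gauge invariant quasifree state by $\int\phi^+W^-\phi'=\langle G\phi,QG\phi'\rangle$, and all such states arise in this way \cite{Araki}.

We use the following facts about Hadamard states \cite{Hollands,SV,DF,Smith}. Gauge invariant quasifree Hadamard states exist (see for example \cite{GS}), and a smooth change of the two-point functions preserves the Hadamard property. Every Hadamard state satisfies
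\begin{equation}\label{wf}
WF(W^\pm_\omega)\subset\{(x,\xi;y,-\eta)\mid \pm\xi\text{ and }\pm\eta\text{ are future null}\}.
\end{equation}
Near any point, a truncated Hadamard series gives a kernel $H^-$, determined by the local geometry and the mass, such that $W_\omega^--H^-$ is of class $C^{2n+2}$ for every Hadamard state. Since $W^-_\omega$ is Hermitian, we may and do replace $H^-$ by its Hermitian part. Put $H^+=G-H^-$, so that
\begin{equation}\label{Delta}
\Delta_\omega:=W^-_\omega-H^-=H^+-W^+_\omega .
\end{equation}

\subsection{The stress energy tensor}\label{stress}

The renormalised stress tensor is
\begin{equation}\label{Tren}
\langle T^\ren_{ab}\rangle_\omega(x)=\re\tr\big[i\gamma_{(a}\nabla_{b)}\Delta_\omega(x,y)\big]_{y=x}+Z_{ab}(x).
\end{equation}
Here derivatives act on $x$, and $Z_{ab}$ is a local curvature term fixed by the renormalisation prescription.

If $n\leq2$, call $t$ \emph{reducible} at a point if there is a number $h$ with $t\nu=h\nu$ for every vector $\nu$ normal to $\Sigma$. If $n\geq3$, every $t$ is called reducible. A reducible tensor has the form
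\begin{equation}\label{decomp}
t=hg+s+w\otimes\nu+\nu\otimes w ,
\end{equation}
where $s$ and $w$ are tangent to $\Sigma$. The flux $w$ is present only for $n=3$, in which case $\nu$ is a unit normal, $\nu\cdot\nu=-1$. For $n\leq3$ the function $h$ is determined by $t$, while for $n=4$ it is at our disposal. For $\xi$ tangent to $\Sigma$ put
\[
V(\xi)=s\xi+2(w\cdot\xi)\nu .
\]

\begin{defn}
For $n\leq3$, $t$ is \emph{dominant} at $x$ if it is reducible there and $V(\xi)$ is future timelike for every future causal $\xi\in T_x\Sigma$. For $n=4$, $t$ is \emph{dominant} at $x$ if $t(k,k)>0$ for every null $k\in T_xM$. It is \emph{weakly dominant} if the same holds with ``future causal or zero'' in place of ``future timelike'', respectively with $t(k,k)\geq0$.
\end{defn}

If $t$ is weakly dominant and $v$ is a timelike tangent vector, then $t+\varepsilon v\otimes v$ is dominant for all $\varepsilon>0$. Hence the weakly dominant tensors form the closure of the dominant ones. The next lemma, a variant of Finsler's lemma on quadratic forms, puts $n=4$ on the same footing as the other cases.

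\begin{lemma}\label{finsler}
Let $n=4$ and let $t$ be dominant on a compact set. There is a constant $h$ such that, on this set, $V(\xi)=(t-hg)\xi$ is future timelike for all future causal $\xi$.
\end{lemma}
\begin{proof}
Consider the compact set of pairs $(k,l)$ of future null vectors of unit length for some Riemannian metric. We have $k\cdot l\geq0$, with equality only if $k=l$, and there $t(k,l)>0$. So $t(k,l)-h\,k\cdot l>0$ on the whole set once $-h$ is large. Every future causal $\xi$ is a sum of future null vectors. Thus $V(\xi)\cdot l>0$ for all future null $l$, which means that $V(\xi)$ is future timelike.
\end{proof}

Let $\slashed\nabla_\parallel$ be the part of $\slashed\nabla$ tangent to $\Sigma$. For reducible $t$ define
\[
L=is^{ab}\gamma_a\nabla_b+h\mu+i\slashed\nu\nabla_w+\slashed\nu\slashed w\,(i\slashed\nabla_\parallel-\mu).
\]
This operator differentiates only along $\Sigma$. Its principal symbol is
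\begin{equation}\label{ell}
\ell(\xi)=\gamma(s\xi)+(w\cdot\xi)\slashed\nu+\slashed\nu\slashed w\slashed\xi .
\end{equation}

\begin{lemma}\label{tangential}
If $t$ is reducible along $\Sigma$, then $\re\big(u^+\ell(\xi)u\big)=u^+\gamma(V(\xi))u$ for all spinors $u$, and
\begin{equation}\label{reduced}
t^{ab}\langle T^\ren_{ab}\rangle_\omega=\re\tr[L\Delta_\omega]_{y=x}+Z,
\end{equation}
where $Z=t^{ab}Z_{ab}-\re\tr\big[(\slashed\nu\slashed w-h)\D H^-\big]_{y=x}$ is independent of the state.
\end{lemma}
\begin{proof}
The Dirac adjoint of $\slashed\nu\slashed w\slashed\xi$ is $\slashed\xi\slashed w\slashed\nu=\slashed\nu\slashed\xi\slashed w$. The average of these two matrices is $(w\cdot\xi)\slashed\nu$, which proves the first claim.

Next, $ih\slashed\nabla=h\mu-h\D$. For $n=3$ we also have $i\slashed\nu\nabla_\nu=\D+i\slashed\nabla_\parallel-\mu$ and $\slashed\nu\slashed w\slashed\nu=\slashed w$, so that $i\slashed w\nabla_\nu=\slashed\nu\slashed w(\D+i\slashed\nabla_\parallel-\mu)$. By (\ref{decomp}),
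\[
it^{ab}\gamma_a\nabla_b=L+(\slashed\nu\slashed w-h)\D .
\]
Insert this in (\ref{Tren}) and use $\D\Delta_\omega=-\D H^-$.
\end{proof}

\section{Microlocal analysis on the submanifold}\label{micro}

In sections \ref{micro}--\ref{bound}, $t$ is dominant at every point of $\Sigma$. If $n=4$ we choose $h$ locally by lemma \ref{finsler}.

\subsection{Restriction of the two-point functions}

Choose coordinates and a spin frame on an open set $U\subset\Sigma$, and write $\dvol=\varrho\,\rmd^nx$. Put
\[
\mathsf L=\varrho\gamma_0L=\mathsf l^j(x)\,i\partial_j+\mathsf l_0(x),\qquad
\sigma(x,\xi)=\varrho\gamma_0\gamma(V(\xi)).
\]
By lemma \ref{tangential}, $\sigma$ is the Hermitian part of $\mathsf l^j\xi_j$. By (S1) it is positive definite for future causal $\xi$.

We call $U$ a \emph{patch} if $H^\pm$ are defined near $U\times U$ and there is a closed cone $\Gamma\subset\R^n\setminus0$ with two properties. Its interior contains the future causal covectors of $\Sigma$ at every point of $U$, and $\sigma$ is positive definite on $U\times\Gamma$. By continuity, every point of $\Sigma$ lies in a patch.

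A future null covector restricts to a future causal covector on $\Sigma$. By (\ref{wf}) and \cite[Theorem 8.2.4]{Hormander}, the matrices $W^\pm_\omega\gamma_0$ therefore pull back to distributions $\mathsf W^\pm_\omega$ on $U\times U$, with
\begin{equation}\label{wfU}
WF(\mathsf W^\pm_\omega)\subset\{(x,\xi;y,-\eta)\mid \pm\xi,\pm\eta\in\operatorname{int}\Gamma\}.
\end{equation}
These are of positive type:
\[
\iint\phi(x)^\dagger\mathsf W^\pm_\omega(x,y)\phi(y)\,\rmd^nx\,\rmd^ny\geq0,\qquad\phi\in C_0^\infty(U;\C^4).
\]
Indeed, pull-back preserves positive type for scalar kernels \cite[Theorem 2.2]{F00}, and we apply this to $\phi(x)^\dagger W^\pm_\omega(x,y)\gamma_0\phi(y)$ after extending $\phi$ smoothly off $\Sigma$.

Let $\mathsf\Delta_\omega$ be the restriction of $\Delta_\omega\gamma_0$. The restrictions of $H^\pm\gamma_0$ are $\mathsf H^\pm=\mathsf W^\pm_\omega\pm\mathsf\Delta_\omega$, and they do not depend on $\omega$.

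\subsection{A spectral estimate}

A real function $f\in C_0^\infty(\Sigma)$ will be called a \emph{weight}. If $n=3$ and $w\not\equiv0$, we require in addition that $f\geq0$ and that $f^{1/N}$ is smooth for every positive integer $N$. The usual exponential bump functions have this property.

Let $f$ be a weight supported in a patch $U$, and let $\mathsf L^*$ be the formal adjoint of $\mathsf L$ in $L^2(U,\rmd^nx;\C^4)$. Define
\[
A=\tfrac12(\mathsf L+\mathsf L^*)+Y^j\,\frac{\partial_jf}{f},\qquad Y^j=\frac{\mathsf l^j-\mathsf l^{j\dagger}}{2i}.
\]
This operator has principal symbol $\sigma$, and the Leibniz rule gives
\begin{equation}\label{fAf}
fAf=\tfrac12(f^2\mathsf L+\mathsf L^*f^2).
\end{equation}

If $w\equiv0$, then $Y^j=0$ and we take the domain of $A$ to be $\E=C_0^\infty(U;\C^4)$. Otherwise we take the increasing union $\E=\bigcup_Nf^{1/N}C^\infty(U;\C^4)$. The identity
\[
f^{1/N}\,\partial_jf/f=N\partial_jf^{1/N}=2Nf^{1/2N}\,\partial_jf^{1/2N}
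\]
shows that this space is preserved by $\partial_j$ and by $\partial_jf/f$. In both cases $\E$ is a space of test functions which is preserved by $A$ and by smooth matrix multipliers, and $A$ is symmetric on it.

Fix a self-adjoint extension of $A$ in a separable Hilbert space containing the $L^2$ closure of $\E$. One exists because $A\oplus(-A)$ has equal deficiency indices. We denote it again by $A$, and write $A=A_+-A_-$ for its decomposition into positive and negative parts.

\begin{lemma}\label{spectral}
Let $\phi\in\E$. Then $\|A_\pm^{1/2}\e_\xi\phi\|^2\leq C(1+|\xi|)$ for all $\xi\in\R^n$. Moreover $\|A_\pm^{1/2}\e_\xi\phi\|$ decreases rapidly as $|\xi|\to\infty$ in $\mp\Gamma$.
\end{lemma}
\begin{proof}
We have $A(\e_\xi\phi)=\e_\xi(\sigma(x,\xi)+A)\phi$. The first claim follows from $\|A_\pm^{1/2}\e_\xi\phi\|^2\leq\|\phi\|\,\|A\e_\xi\phi\|$.

For the second claim it suffices to treat $A_-$, as we may replace $A$ by $-A$ and $\Gamma$ by $-\Gamma$. Let $\xi\in\Gamma$, $|\xi|\geq1$ and $\lambda\leq0$. Put
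\[
\kappa=|\xi|+|\lambda|,\qquad R(x)=(\sigma(x,\xi)-\lambda)^{-1}.
\]
On compact subsets of $U$ we have $\sigma-\lambda\geq c\kappa$ with $c>0$. Hence $R$ and all its $x$-derivatives are $O(\kappa^{-1})$ there.

Say that a family in $\E$, depending on $(\xi,\lambda)$, has \emph{order} $-N$ if it is a finite sum $\sum m_i\phi_i$ in which the $\phi_i\in\E$ are fixed and the $m_i$ are smooth matrix functions with all $x$-derivatives locally $O(\kappa^{-N})$. Such a family has norm $O(\kappa^{-N})$. The operator $A$ preserves the order and $R$ lowers it by one.

Let $\Pi_\lambda$ be the spectral projection of $A$ for $[\lambda-1,\lambda]$. For any $\phi'\in\E$,
\[
\e_\xi\phi'=(A-\lambda)\e_\xi R\phi'-\e_\xi AR\phi'.
\]
Since $|A-\lambda|\leq1$ on the range of $\Pi_\lambda$, it follows that
\[
\|\Pi_\lambda\e_\xi\phi'\|\leq\|\Pi_\lambda\e_\xi R\phi'\|+\|\Pi_\lambda\e_\xi AR\phi'\| .
\]
Starting from $\phi$ and iterating $N$ times produces $2^N$ terms of order $-N$. Thus $\|\Pi_\lambda\e_\xi\phi\|\leq C_N\kappa^{-N}$, and
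\[
\|A_-^{1/2}\e_\xi\phi\|^2\leq\sum_{j\geq0}(j+1)\|\Pi_{-j}\e_\xi\phi\|^2\leq C_N^2\sum_{j\geq0}\frac{j+1}{(|\xi|+j)^{2N}} .
\]
As $N$ is arbitrary, the claim follows.
\end{proof}

\section{A point-splitting result}\label{split}

Choose a real $\chi\in C_0^\infty(U)$ equal to $1$ near $\supp f$. For a matrix distribution $X$ on $U\times U$ put
\[
\widetilde X(\xi,\eta)=\iint\chi(x)\chi(y)X(x,y)\,e^{i\xi\cdot x-i\eta\cdot y}\,\rmd^nx\,\rmd^ny .
\]
Let $\mathbf b_1,\dots,\mathbf b_4$ be the standard basis of $\C^4$, and define
\begin{align}
K^\pm_{r'r}(\eta,\xi)&=\big\langle A_\pm^{1/2}f\e_\eta\mathbf b_{r'},\,A_\pm^{1/2}f\e_\xi\mathbf b_r\big\rangle,\nonumber\\
I_\pm[X]&=\iint\frac{\rmd^n\xi\,\rmd^n\eta}{(2\pi)^{2n}}\,\tr\big[K^\pm(\eta,\xi)\widetilde X(\xi,\eta)\big].\label{I}
\end{align}
Formally, $I_\pm[X]$ is the operator trace of $A_\pm fXf$.

\begin{lemma}\label{splitting}
(i) If $X$ is Hermitian and of class $C^{2n+2}$, then both integrals $I_\pm[X]$ converge absolutely, and
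\[
I_+[X]-I_-[X]=\int f^2\re\tr[\mathsf LX]_{y=x}\,\rmd^nx .
\]
(ii) For every Hadamard state, $I_\pm[\mathsf W^\mp_\omega]$ converges absolutely and is nonnegative.
\end{lemma}
\begin{proof}
(i) We have $|\widetilde X|\leq C(1+|\xi|+|\eta|)^{-2n-2}$, and lemma \ref{spectral} gives $|K^\pm|\leq C(1+|\xi|+|\eta|)$. This proves convergence. By (\ref{fAf}),
\[
K^+_{r'r}-K^-_{r'r}=\tfrac12\int f^2\Big[(\e_\eta\mathbf b_{r'})^\dagger\,\mathsf L\e_\xi\mathbf b_r+(\mathsf L\e_\eta\mathbf b_{r'})^\dagger\,\e_\xi\mathbf b_r\Big]\rmd^nx .
\]
By Fourier inversion, the first term contributes $\frac12\int f^2\tr[\mathsf LX]_{y=x}\,\rmd^nx$. The second contributes the complex conjugate, because $\widetilde X(\xi,\eta)^\dagger=\widetilde X(\eta,\xi)$.

(ii) Let $X=\mathsf W^\mp_\omega$. Both $\widetilde X$ and $K^\pm$ are polynomially bounded. By (\ref{wfU}), $\widetilde X$ decreases rapidly outside $(\mp\Gamma)\times(\mp\Gamma)$. By lemma \ref{spectral}, $K^\pm$ decreases rapidly inside this cone. So the integral converges absolutely.

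Now restrict the integral to $|\xi|,|\eta|\leq\Lambda$, and expand the inner product defining $K^\pm$ in an orthonormal basis $(z_j)$. The result is
\[
\sum_j\iint\phi_j(x)^\dagger X(x,y)\phi_j(y)\,\rmd^nx\,\rmd^ny,
\]
where $\phi_j$ is the test function with components
\[
(\phi_j)_r(y)=\chi(y)\int_{|\eta|\leq\Lambda}\frac{\rmd^n\eta}{(2\pi)^n}\,\big\langle A_\pm^{1/2}f\e_\eta\mathbf b_r,\,z_j\big\rangle\,\e_\eta(y).
\]
Each term is nonnegative because $X$ is of positive type. Let $\Lambda\to\infty$.
\end{proof}

\section{An absolute quantum energy inequality}\label{bound}

\begin{theorem}\label{main}
Let $\Sigma$ be a timelike submanifold of any dimension, let $t$ be dominant along $\Sigma$, and let $f$ be a weight supported in a patch. Then every Hadamard state of the Dirac field of mass $\mu\geq0$ obeys
\[
\int_\Sigma\dvol\;f^2\,t^{ab}\langle T^\ren_{ab}\rangle_\omega\geq-\B,
\]
where
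\begin{equation}\label{B}
\B=I_+[\mathsf H^-]+I_-[\mathsf H^+]-\int_\Sigma\dvol\;f^2Z
\end{equation}
and the integrals converge absolutely. For a weight with arbitrary compact support, the inequality holds with $\B$ a finite sum of such expressions.
\end{theorem}
\begin{proof}
Since $\mathsf H^\mp=\mathsf W^\mp_\omega\mp\mathsf\Delta_\omega$, the two parts of lemma \ref{splitting} show that $I_\pm[\mathsf H^\mp]$ converges absolutely. By (\ref{reduced}), lemma \ref{splitting}(i) and (\ref{Delta}),
\begin{align*}
\int_\Sigma\dvol\;f^2\,t^{ab}\langle T^\ren_{ab}\rangle_\omega
&=I_+[\mathsf\Delta_\omega]-I_-[\mathsf\Delta_\omega]+\int_\Sigma\dvol\;f^2Z\\
&=I_+[\mathsf W^-_\omega]+I_-[\mathsf W^+_\omega]-\B .
\end{align*}
The first two terms on the last line are nonnegative by lemma \ref{splitting}(ii).

For a general weight, take finitely many exponential bump functions $\rho_j$, each supported in a patch, with $\sum\rho_j^2>0$ on $\supp f$. Then the functions $f_j=f\rho_j(\sum_i\rho_i^2)^{-1/2}$ are weights and $f^2=\sum f_j^2$. Add the inequalities for the $f_j$.
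\end{proof}

No state enters (\ref{B}). It is determined by $f$, $t$ and the geometry near $\supp f$, together with the auxiliary choices made above. We list some cases, with $v,v'$ future timelike unit vector fields tangent to $\Sigma$.

\medskip\noindent\emph{The energy density on a worldline.} Let $n=1$ and $t=v\otimes v$, and use proper time $\tau$ and a Fermi--Walker frame. The spin connection then drops out of $A$ \cite[Lemma 4]{DF}, so we may take $A=i\,\rmd/\rmd\tau$ on $L^2(\R;\C^4)$. The convolution theorem turns (\ref{I}) into
\[
I_\pm[X]=\int_0^\infty\frac{\rmd\lambda}{2\pi}\,\lambda\,\big[(f\otimes f)\tr X\big]^\wedge(\pm\lambda,\mp\lambda).
\]
Thus (\ref{B}) is the bound of \cite{Smith}, where the arguments of the kernels are written in the opposite order.

\medskip\noindent\emph{Dominant and strong energy.} For every $n$, the symmetrisation of $v\otimes v'$ is dominant, and so is $v\otimes v-\frac12g$. Hence $T_{ab}v^av'^b$ and $(T_{ab}-\frac12g_{ab}T^c{}_c)v^av^b$ obey absolute QEIs. For the massive scalar field, the known bounds on the second quantity depend on the state \cite{FK}.

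\medskip\noindent\emph{Flux.} For $n=3$, the contraction $T_{ab}v^a(v+\beta\nu)^b$ has $V(\xi)=(v\cdot\xi)(v+\beta\nu)$. It obeys an absolute QEI whenever $|\beta|<1$.

\medskip\noindent\emph{Minkowski spacetime.} Let $\Sigma$ be an $n$-plane containing the time axis, and let $t$ be constant and dominant with $w=0$. We may take $U=\R^n$ and use the vacuum two-point functions as $H^\pm$, so that $Z=0$. The operator $A$ is the Fourier multiplier $A(\xi)=\gamma_0\big(\gamma(V(\xi))+h\mu\big)$, and
\[
\B=\sum_\pm\int\frac{\rmd^n\xi}{(2\pi)^n}\int\frac{\rmd^3\mathbf p}{(2\pi)^32p^0}\,|\hat f(\xi\pm p_\parallel)|^2\,\tr\big[A(\xi)_\pm(\slashed p\mp\mu)\gamma_0\big].
\]
Here $p$ lies on the future mass shell and $p_\parallel$ is its restriction to $\Sigma$. For $n=1$, $t=v\otimes v$ and $\mu=0$ this equals $(12\pi^3)^{-1}\int_0^\infty\xi^4|\hat f(\xi)|^2\rmd\xi$, in agreement with \cite{FM}.

\section{Averages which are not bounded below}\label{fail}

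\subsection{High frequency states}

Fix $x_0\in M$ and a smooth Cauchy time function $\tau$ with spacelike level sets and $\tau(x_0)=0$. Let $\mathcal C=\{\tau=0\}$. The following is the standard construction of geometric optics \cite{Lax}.

\begin{lemma}\label{wkb}
Let $S_\theta$ be real solutions of the eikonal equation $\nabla S\cdot\nabla S=0$ near $x_0$, depending smoothly on a small parameter $\theta\in\R^2$, with $p=\nabla S_\theta$ future null. There are solutions $u_{\lambda,\theta}\in\mathcal S$, for $\lambda\geq1$, with the following properties. In a slab $|\tau|\leq\delta$ they are supported in a fixed small compact neighbourhood of $x_0$, and
\[
u_{\lambda,\theta}=e^{-i\lambda S_\theta}a,\qquad a=a_0(x,\theta)+O(\lambda^{-1})
\]
in $C^\infty$, uniformly in $\theta$. The amplitude $a_0$ is smooth and obeys
\[
\slashed pa_0=0,\qquad 2\nabla_pa_0+(\Box S_\theta)a_0=0 .
\]
The value $a_0(x_0,0)\in\ker\slashed p$ may be prescribed, and $a_0$ may be replaced by $\gamma_5a_0$.
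\end{lemma}
\begin{proof}
The operator $P=\D(i\slashed\nabla+\mu)$ equals $\Box$ plus a term of order zero. Solve the transport equations
\[
(2\nabla_p+\Box S_\theta)b_0=0,\qquad i(2\nabla_p+\Box S_\theta)b_{j+1}=Pb_j,
\]
with data on $\mathcal C$ supported close to $x_0$. An asymptotic sum $e^{-i\lambda S_\theta}\sum\lambda^{-j}b_j$ is annihilated by $P$ up to $O(\lambda^{-\infty})$ in a thin slab. By energy estimates, the exact solution $\Phi$ of $P\Phi=0$ with the same Cauchy data differs from it by $O(\lambda^{-\infty})$ there. Finite propagation speed gives the support property.

Put $u_{\lambda,\theta}=\lambda^{-1}(i\slashed\nabla+\mu)\Phi$. Then $a_0=\slashed pb_0$, and the equations for $a_0$ follow from $\nabla_pp=0$. The last statement follows from (S2) and the freedom in the data for $b_0$.
\end{proof}

Fix a gauge invariant quasifree Hadamard state $\omega_0$, with associated operator $Q$.

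\begin{lemma}\label{fill}
(i) For $u\in\mathcal S$, $Qu$ is a smooth solution. For the solutions of lemma \ref{wkb}, $Qu_{\lambda,\theta}=O(\lambda^{-\infty})$ in $C^\infty(M)$, uniformly in $\theta$.

(ii) Let $\mathcal F\subset\mathcal S$ be a finite set with $\sum_{u\in\mathcal F}|u\rangle\langle u|\leq\kappa$. There is a Hadamard state $\omega$ with
\[
\langle T^\ren_{ab}\rangle_\omega=\langle T^\ren_{ab}\rangle_{\omega_0}+\kappa^{-1}\sum_{u\in\mathcal F}T_{ab}[u-Qu].
\]
\end{lemma}
\begin{proof}
(i) By (\ref{source}), $Qu=W^-_{\omega_0}(\gamma(\nabla\vartheta)u)$, which is smooth by (\ref{wf}). Let $\vartheta$ rise from $0$ to $1$ inside the slab. For $u=u_{\lambda,\theta}$, the test spinor is $e^{-i\lambda S_\theta}$ times a bounded family in $C_0^\infty$, and its frequency $\lambda\nabla S_\theta$ is future directed. For $W^-_{\omega_0}$, only past directed $\eta$ occur in (\ref{wf}). Non-stationary phase gives the rapid decay.

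(ii) Put $\tilde u=(1-Q)u$ and $Q'=Q+\kappa^{-1}\sum|\tilde u\rangle\langle\tilde u|$. Then
\[
0\leq Q'\leq Q+(1-Q)^2\leq1,
\]
so $Q'$ defines a quasifree state $\omega$. The difference $W^-_\omega-W^-_{\omega_0}=\kappa^{-1}\sum\tilde u(x)\tilde u(y)^+$ is smooth, so $\omega$ is Hadamard. The formula follows from (\ref{Tren}).
\end{proof}

\subsection{Necessity of weak dominance}

\begin{theorem}\label{converse}
Suppose that $t$ is not weakly dominant at $x_0\in\Sigma$. Then there are a neighbourhood $O$ of $x_0$ in $\Sigma$ and Hadamard states $\omega_\lambda$ such that
\[
\sup_O\,t^{ab}\langle T^\ren_{ab}\rangle_{\omega_\lambda}\to-\infty\qquad(\lambda\to\infty).
\]
In particular, (\ref{qei}) fails for every nonzero $f$ supported in $O$.
\end{theorem}
\begin{proof}
We first find finitely many future null vectors $p_j$ at $x_0$, all with the same projection $\xi$ to $T_{x_0}\Sigma$, and spinors $\alpha_j\in\ker\slashed p_j$, such that
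\begin{equation}\label{q}
q:=\re\sum_{i,j}\alpha_i^+\gamma(tp_j)\alpha_j<0 .
\end{equation}
For $n=4$ a single $p$ with $t(p,p)<0$ suffices, by (S2).

Let $n\leq3$. Take a future timelike unit tangent vector $\xi$ and a unit normal $\nu$. Any spinor $\alpha$ is the sum of the spinors $\alpha_\pm=\frac12(1\pm\slashed\nu\slashed\xi)\alpha$, which lie in the kernels of $\slashed\xi\pm\slashed\nu$. Moreover
\[
\sum_\pm\gamma\big(t(\xi\pm\nu)\big)\alpha_\pm=F_\nu\alpha,\qquad F_\nu:=\gamma(t\xi)+\gamma(t\nu)\slashed\nu\slashed\xi .
\]
Using two unit normals $\nu,\nu'$ and two spinors $\alpha,\alpha'$, we can therefore realise
\[
q=\re\,(\alpha+\alpha')^+(F_\nu\alpha+F_{\nu'}\alpha').
\]

Suppose that $t$ is not reducible, so $n\leq2$. We claim that $F_\nu$ depends on $\nu$. If it did not, the scalar $t(\nu,\nu)$ and the bivector $t\nu\wedge\nu$ would both be independent of $\nu$. For any orthonormal pair $\nu,\nu'$, the bivector would then be a multiple of $\nu\wedge\nu'$. This gives $t\nu=h\nu-\beta\nu'$ and $t\nu'=h\nu'+\beta\nu$, with $h$ independent of the pair. Symmetry of $t$ forces $\beta=0$, so $t$ would be reducible.

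So choose $\nu,\nu'$ with $F_\nu\neq F_{\nu'}$, and put $\alpha'=\alpha''-\alpha$. Then
\[
q=\re\,\alpha''^+\big[(F_\nu-F_{\nu'})\alpha+F_{\nu'}\alpha''\big].
\]
For suitable $\alpha''$ this is a nonconstant affine function of $\alpha$, and so it takes negative values.

Suppose instead that $t$ is reducible. Then $V(\xi)$ lies outside the closed future cone for some future causal $\xi$, and by continuity we may take $\xi$ timelike and of unit length. Substituting (\ref{decomp}) gives $F_\nu=\ell(\xi)$, the matrix in (\ref{ell}). With $\alpha'=0$, the algebraic identity in lemma \ref{tangential} gives $q=\alpha^+\gamma(V(\xi))\alpha$. By (S1) this is negative for some $\alpha$, which completes the proof of (\ref{q}).

Next we choose local solutions $S_j$ of the eikonal equation which agree on $\Sigma$ and have $\nabla S_j(x_0)=p_j$. For $n=4$ only one is needed. For $n\leq3$, fix a function on $\Sigma$ with gradient $\xi$ at $x_0$. If $p_j=\xi\pm\nu$, extend this function, with the same gradient at $x_0$, to a hypersurface which contains $\Sigma$ and has normal $\nu$ at $x_0$. Since $p_j$ is transverse to the hypersurface, the eikonal equation has a local solution with these data and with gradient $p_j$ at $x_0$.

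Let $u_\lambda$ be the sum of the solutions of lemma \ref{wkb} with phases $S_j$ and leading amplitudes equal to $\alpha_j$ at $x_0$. The norms $\|u_\lambda\|^2$ are bounded, say by $\kappa$. The phases cancel on $\Sigma$, so there
\[
t^{ab}T_{ab}[u_\lambda]=\lambda\,q(x)+O(1),
\]
with $q(x)$ continuous and $q(x_0)=q<0$. Apply lemma \ref{fill} with $\mathcal F=\{u_\lambda\}$. By part (i) of that lemma, replacing $u_\lambda$ by $u_\lambda-Qu_\lambda$ changes the stress tensor by $O(\lambda^{-\infty})$.
\end{proof}

Theorems \ref{main} and \ref{converse} together give the following classification.

\begin{corollary}
Let $\Sigma$ be a timelike worldline with unit tangent $v$, and suppose that $t$ is nowhere a multiple of $g$. A QEI holds for every $f$ if and only if $t=\beta\,v\otimes v+hg$ with $\beta>0$ everywhere.
\end{corollary}

In particular there is no worldline QEI for $T_{ab}k^ak^b$ with $k$ null. Nor is there one for $T_{ab}v^av'^b$ or $T_{ab}v'^av'^b$, if $v'$ is timelike and not parallel to $v$.

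\subsection{The null energy}

For $n=4$ and $k$ null, the tensor $k\otimes k$ is weakly dominant but not dominant. Suppose that $k=\nabla\varphi$ is future null. Every twist-free null geodesic congruence is locally of this form after rescaling. The map $Bz=\nabla_zk$ is a symmetric endomorphism of the two-dimensional screen $k^\perp/\R k$. Its trace $\Theta=\Box\varphi$ is the expansion, and its trace-free part is the shear.

\begin{theorem}\label{null}
Suppose that either
\begin{itemize}
\item[(a)] the shear is nonzero at $x_0$; or
\item[(b)] $\mu>0$, the shear vanishes near $x_0$, and $\Theta(x_0)\neq0$.
\end{itemize}
Then there are a neighbourhood $O$ of $x_0$ in $M$ and Hadamard states $\omega_\Lambda$ such that $\sup_O\,k^ak^b\langle T^\ren_{ab}\rangle_{\omega_\Lambda}\to-\infty$ as $\Lambda\to\infty$.
\end{theorem}
\begin{proof}
\emph{Step 1: waves travelling almost along $k$.} Choose functions $y^1,y^2$, constant along $k$, such that $(\varphi,y^1,y^2)$ are coordinates on $\mathcal C$ near $x_0$. Let $S_\theta$ be the smooth family of eikonal solutions with $S_0=\varphi$ and $S_\theta=\varphi+\theta_iy^i$ on $\mathcal C$. Linearising the eikonal equation gives
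\[
p=k+z+O(|\theta|^2),\qquad z=\theta_i\nabla y^i .
\]
Here $k\cdot z=0$, and $\theta\mapsto z$ is an isomorphism onto the screen. Differentiating $k\cdot z=0$ gives $\nabla_kz=-\nabla_zk$, because both fields are gradients. Since $p$ and $k$ are null, $k\cdot p=-\frac12(p-k)\cdot(p-k)=O(|\theta|^2)$.

Let $u=e^{-i\lambda S_\theta}a$ be as in lemma \ref{wkb}, and put $\alpha=a_0(\cdot,0)$. Then
\[
\slashed k\alpha=0,\qquad\nabla_k\alpha=-\tfrac12\Theta\alpha .
\]
Choose a future null field $l$ with $k\cdot l=1$, and set $\zeta=\slashed ka$. Using $\slashed k\slashed l\slashed k=2\slashed k$ and $\nabla_kk=0$, we find
\[
2k^ak^bT_{ab}[u]=\lambda(k\cdot p)\,\zeta^+\slashed l\zeta+\re\big(i\zeta^+\slashed l\nabla_k\zeta\big).
\]
The Dirac equation reads $\lambda\slashed pa=\D a$. Hence, in $C^1$,
\[
\zeta=(\slashed k-\slashed p)a+\lambda^{-1}\D a=-\slashed z\alpha+\lambda^{-1}\D\alpha+O(|\theta|^2+\lambda^{-2}).
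\]
For $|\theta|\geq\lambda^{-1}$ it follows that
\begin{equation}\label{expansion}
2k^ak^bT_{ab}[u]=q_2+\lambda^{-1}q_1+O(\lambda|\theta|^4+\lambda^{-2}),
\end{equation}
where
\begin{align*}
q_2&=\re\,i(\slashed z\alpha)^+\slashed l\,\nabla_k(\slashed z\alpha),\\
q_1&=-\re\,i\big[(\slashed z\alpha)^+\slashed l\,\nabla_k\D\alpha+(\D\alpha)^+\slashed l\,\nabla_k(\slashed z\alpha)\big].
\end{align*}
The function $q_2$ is quadratic in $\theta$ and $q_1$ is linear.

Because $\slashed k\alpha=0$, multiples of $k$ in $z$ and $Bz$ play no role. We therefore take both vectors orthogonal to $k$ and $l$, and use an orthonormal basis $e_1,e_2$ of that plane. Then
\begin{equation}\label{dz}
\nabla_k(\slashed z\alpha)=-\gamma(Bz)\alpha-\tfrac12\Theta\slashed z\alpha .
\end{equation}

\emph{Step 2: negative modes in case (a).} Equation (\ref{dz}) gives
\begin{equation}\label{q2}
q_2=\big(z^1(Bz)^2-z^2(Bz)^1\big)\;\alpha^+\slashed l\,(i\slashed e_1\slashed e_2)\alpha ,
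\end{equation}
where superscripts denote components. The matrix $i\slashed e_1\slashed e_2$ has square $1$ and preserves $\ker\slashed k$. Take $\alpha(x_0)$ to be an eigenvector. By (S2), the second factor in (\ref{q2}) is then nonzero at $x_0$. In an eigenbasis of $B$, the first factor is $z^1z^2$ times the difference of the eigenvalues, so it takes both signs.

Hence $q_2\leq-c|\theta|^2$, with $c>0$, for $x$ in a neighbourhood $O$ of $x_0$ and $\theta$ in an open cone $\mathcal K$. Fix a small $\varepsilon>0$. For large $\lambda$, (\ref{expansion}) gives $c'>0$ such that
\begin{equation}\label{casea}
k^ak^bT_{ab}[u]\leq-c'\lambda^{-1}\ \text{ on }O,\qquad\text{if }\theta\in\mathcal K,\quad\tfrac12\varepsilon\leq\lambda^{1/2}|\theta|\leq\varepsilon .
\end{equation}

\emph{Step 3: negative modes in case (b).} Now $Bz=\frac12\Theta z$ near $x_0$. Thus $q_2=0$ there, and $\nabla_k(\slashed z\alpha)=-\Theta\slashed z\alpha$. Splitting $\D\alpha=-i\slashed\nabla\alpha+\mu\alpha$, we obtain
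\[
q_1=q_1'+\tfrac12\mu\Theta\;\alpha^+\slashed l\,(i\slashed z)\alpha ,
\]
where $q_1'$ collects the terms containing $\slashed\nabla\alpha$.

Fix $\theta\neq0$. The matrix $i\slashed z$ preserves $\ker\slashed k$, and its square is a positive multiple of the identity. Taking $\alpha(x_0)$ to be an eigenvector makes the mass term nonzero at $x_0$. The replacement $\alpha\to\gamma_5\alpha$ reverses the sign of this term, which contains two Dirac matrices. It leaves $q_1'$ unchanged, since each term of $q_1'$ contains three. So $q_1(x_0)\neq0$ for at least one of the two choices.

As $q_1$ is linear in $\theta$, we have $q_1\leq-c|\theta|$ on a neighbourhood $O$ of $x_0$ for $\theta$ in an open cone $\mathcal K$. For small fixed $\varepsilon$ and large $\lambda$, (\ref{expansion}) gives
\begin{equation}\label{caseb}
k^ak^bT_{ab}[u]\leq-c'\lambda^{-5/3}\ \text{ on }O,\qquad\text{if }\theta\in\mathcal K,\quad\tfrac12\varepsilon\leq\lambda^{2/3}|\theta|\leq\varepsilon .
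\end{equation}

\emph{Step 4: filling the modes.} Fix a large $\lambda_0$. Let $\mathcal F_\Lambda$ consist of the solutions $u_{\lambda,m/\lambda}$ with $(\lambda,m)\in\Z\times\Z^2$ and $\lambda_0\leq\lambda\leq\Lambda$, for which $\theta=m/\lambda$ lies in the range (\ref{casea}) or (\ref{caseb}), as appropriate. On $\mathcal C$ these have the form $e^{-i(\lambda\varphi+m\cdot y)}a$, with $a$ bounded in $C_0^\infty$ of the coordinate chart. Integration by parts gives
\[
|\langle u_{\lambda,m/\lambda},u_{\lambda',m'/\lambda'}\rangle|\leq C\,(1+|\lambda-\lambda'|+|m-m'|)^{-4}.
\]
By Schur's test, the Gram matrix has norm at most some $\kappa$ independent of $\Lambda$. Equivalently, $\sum_{u\in\mathcal F_\Lambda}|u\rangle\langle u|\leq\kappa$.

Let $\omega_\Lambda$ be the state given by lemma \ref{fill}(ii). The errors caused by $Qu$ have a bounded sum, by lemma \ref{fill}(i). For each $\lambda$, the number of values of $m$ is comparable to $\lambda$ in case (a) and to $\lambda^{2/3}$ in case (b). So there is $c''>0$ such that, on $O$,
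\[
k^ak^b\langle T^\ren_{ab}\rangle_{\omega_\Lambda}\leq C-c''\sum_{\lambda=\lambda_0}^\Lambda
\begin{cases}1&\text{in case (a)},\\ \lambda^{-1}&\text{in case (b)}.\end{cases}
\]
Both sums diverge as $\Lambda\to\infty$.
\end{proof}

Both cases occur in Minkowski spacetime. Case (a) holds for cylindrical wave fronts. Case (b) holds for the outgoing light cones $\varphi=x^0-|\mathbf x|$, away from $\mathbf x=0$.

\section{Conclusion}

We have extended the absolute QEI for the Dirac field from the energy density on a worldline to all dominant contractions of the stress tensor on timelike submanifolds of every dimension. No tensor outside the closure of this class admits a QEI for all weights. The admissible class is smaller than for the minimally coupled scalar field. In particular, a state-independent bound on the null energy cannot be assumed for Dirac matter, even with four-dimensional smearing.

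We have not classified the boundary of the dominant cone; theorem \ref{null} does not cover twisting congruences, for example. Nor do we claim that the value (\ref{B}) is optimal, or that the extra condition on weights in the presence of a flux term is the weakest possible.

\end{document}
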